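\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\id}{\mathrm{id}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Entropy dimension on the two-torus]
{Entropy dimension for smooth diffeomorphisms of the two-torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Entropy dimension measures orbit growth of stretched exponential type in systems of entropy zero. We show that every $\tau\in(0,1]$ is the upper entropy dimension, both topological and metric, of a minimal, uniquely ergodic, area preserving $C^\infty$ diffeomorphism of the two-torus. Every non-trivial partition of these systems has dimension $\tau$. In the closure of the smooth conjugates of translations, the generic diffeomorphism has dimension $1$.
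\end{abstract}

\maketitle

\section{Introduction}
The complexity of a dynamical system is the rate at which the number of distinguishable orbit segments grows with their length. Entropy detects exponential growth. The classical systems of entropy zero, such as rotations, interval exchanges and unipotent flows, grow at most polynomially. Slow entropy (\cite{KT}) and entropy dimension (\cite{Ca,FP,DHP1,DHP2}) were introduced to study the range in between. Roughly, a system has entropy dimension $\tau$ if it has about $\exp(n^\tau)$ orbit segments of length $n$.

Most known systems of dimension $\tau\in(0,1)$ are symbolic or are built by cutting and stacking. This includes the systems of uniform dimension in \cite{DHP2}, all of whose non-trivial factors have the same dimension and which play the role of $K$-systems. Dou and Park \cite{DP} asked for intermediate growth in more familiar models. They obtained every dimension from deterministic walks in random sceneries, which are skew products of a rotation with a Bernoulli shift. These walks were recently classified by Carrasco-Vargas \cite{CV}, and minimal homeomorphisms of one-dimensional continua with intermediate growth are constructed in \cite{CL}. Smooth versions of the walks, with an Anosov flow as the scenery, need a manifold of dimension at least four (compare \cite{DDKN}).

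A circle homeomorphism has at most linear complexity, so the first smooth case to consider is that of surfaces. Here there are reasons to expect a gap between slow and exponential growth. A surface has no room for a base and a hyperbolic fibre. Katok \cite{Ka} proved that on a surface exponential growth forces a horseshoe. Effective forms of his theorem (\cite{FZ,AFLXZ}) show that some sub-exponential rates, extremely close to exponential, already force hyperbolic periodic orbits. On the other side, the computations known to us for smooth surface systems of entropy zero give at most polynomial growth. This is the case for the flows in \cite{Kan} and for the Anosov--Katok diffeomorphisms in \cite{BKW}. We know of no earlier minimal or area preserving smooth surface diffeomorphism with zero topological entropy and positive entropy dimension.

We show that there is no gap on the scale of entropy dimension. Our result, Theorem \ref{main}, is as follows. {\it For every $\tau\in(0,1]$, arbitrarily $C^\infty$-close to any translation of $\T^2$, there is a minimal, uniquely ergodic, area preserving $C^\infty$ diffeomorphism of entropy zero whose topological entropy dimension is $\tau$ and all of whose non-trivial partitions have metric entropy dimension $\tau$.} For $\tau=1$ this behavior is generic in the closure of the smooth conjugates of translations. As in \cite{DP}, entropy dimension always means the upper one.

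The starting point is again a walk. A point drifts through $m$ cells, each of which applies one step of a map with positive metric entropy. It then drifts through $m$ more cells which undo these steps. The resulting diffeomorphism is conjugate to a translation, but it displays an amount of information proportional to $m$. Its $C^r$ norm is of order $m^r$, so it cannot be used directly as a perturbation. Two facts overcome this. First, for each $\epsilon>0$ the walk is a composition of a bounded number of shears whose $C^r$ norms are at most $m^\epsilon$. Second, such a composition is the return map of an area preserving diffeomorphism close to the identity, with return time about $m^{3\epsilon}$. Together they give information of order $m$ in time about $m^{1+3\epsilon}$, from a perturbation that is $C^r$-small.

Several ingredients come from earlier work. The hyperbolic step is a linked twist map (\cite{BE}). Producing small-scale maps from short products of conjugates and commutators is familiar from the study of distortion elements (\cite{CF,Av}). Realizing a given map as a renormalization of one close to the identity goes back to Turaev \cite{Tu}. It was done for total renormalizations, without an invariant area, by Berger, Gourmelon and Helfter \cite{BGH}. We need an area preserving version with a bound on the return time. The passage to the limit is the method of Anosov and Katok \cite{AK}, in the Baire category form of Fathi and Herman \cite{FH}.

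In section 2 we recall the definitions and fix notation for shears. Section 3 constructs the walk, and section 4 turns it into a diffeomorphism close to the identity. In section 5 we bound the topological entropy dimension from above. In section 6 we bound the metric entropy dimension from below and prove the theorem.

\section{Preliminaries}

\subsection{Entropy dimension}
We follow \cite{DHP1,DHP2}. The upper dimension of a sequence $S=\{s_1<s_2<\cdots\}\subset\N$ is $\overline D(S)=\limsup_n\log n/\log s_n$.

Let $T$ preserve a probability measure $\mu$ and let $\cP$ be a finite partition. For a finite set $E\subset\N$ put $\cP^E_T=\bigvee_{n\in E}T^{-n}\cP$. We call $S$ an {\it entropy generating sequence} of $\cP$ if
$$\liminf_{n\to\infty}\frac1nH_\mu\big(\cP_T^{\{s_1,\dots,s_n\}}\big)>0.$$
The {\it entropy dimension} $\overline D_\mu(T,\cP)$ is the supremum of $\overline D(S)$ over these sequences, and is $0$ if there are none. The {\it metric entropy dimension} is $\overline D_\mu(X,T)=\sup_\cP\overline D_\mu(T,\cP)$. The system has {\it uniform dimension} $\tau$ if $\overline D_\mu(T,\cP)=\tau$ whenever $H_\mu(\cP)>0$.

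For a homeomorphism of a compact metric space $X$, the {\it topological entropy dimension} $\overline D(X,T)$ is defined in the same way. One uses finite open covers in place of partitions, and $\log N(\cdot)$ in place of $H_\mu$, where $N$ is the least size of a subcover. By \cite[Section 4]{DHP2},
\begin{equation}\label{metric-top}
\overline D_\mu(X,T)\le\overline D(X,T)
\end{equation}
for every invariant $\mu$. We also use the standard inequality
\begin{equation}\label{change}
H_\mu(\cQ_T^E)\le H_\mu(\cP_T^E)+|E|\,H_\mu(\cQ\,|\,\cP).
\end{equation}

The following criterion is a variant of an argument in \cite[Section 2]{DHP2}.

\begin{lemma}\label{criterion}
Let $c,\sigma>0$. Suppose that there are finite sets $S_j\subset\N$ with $|S_j|\to\infty$, $|S_j|\ge(\max S_j)^\sigma$ and $H_\mu(\cP_T^{S_j})\ge c|S_j|$. Then $\overline D_\mu(T,\cP)\ge\sigma$.
\end{lemma}
\begin{proof}
Call $n\in S_j$ useful if the entropy of $T^{-n}\cP$, conditioned on the partitions at the earlier times in $S_j$, is at least $c/2$. By the chain rule, at least $c|S_j|/(2H_\mu(\cP))$ elements of $S_j$ are useful. Also every set $E$ of useful elements of $S_j$ satisfies $H_\mu(\cP_T^E)\ge c|E|/2$.

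Pass to a subsequence in which $S_j$ has at least $2\max S_{j-1}$ useful elements. Let $E_j$ consist of those which exceed $\max S_{j-1}$. Then $|E_j|\ge|E_1|+\dots+|E_{j-1}|$. So every initial segment of $S=\bigcup_jE_j$ has at least a quarter of its elements in a single $E_j$, and $S$ is entropy generating. Since $|E_j|$ is at least a fixed multiple of $(\max S_j)^\sigma$, we have $\overline D(S)\ge\sigma$.
\end{proof}

\subsection{Shears and words}
From now on $\mu$ is normalized area and all maps are $C^\infty$. We write $\|\cdot\|$ for the supremum norm and $\|\cdot\|_r$ for the $C^r$ norm. A diffeomorphism of $\R^2$ is {\it equivariant} if it commutes with the translations by $\Z^2$. It then acts on $\T^2=\R^2/\Z^2$, and we use the same letter for both maps. The translation by a vector $v$ is $R_v$, and $R_t=R_{(t,0)}$ for real $t$.

The vertical and horizontal {\it shears} with {\it profiles} $\phi$ and $\psi$ are
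$$V_\phi(x,y)=(x,y+\phi(x)),\qquad H_\psi(x,y)=(x+\psi(y),y).$$
Our basic map is the commutator
$$\Gamma(\phi,\psi)=H_\psi^{-1}V_\phi^{-1}H_\psi V_\phi .$$
The map $V_\phi^{-1}H_\psi V_\phi$ preserves $y+\phi(x)$ and adds $\psi(y+\phi(x))$ to $x$. This gives the following properties of $\Gamma=\Gamma(\phi,\psi)$.
\begin{enumerate}
\item[($\Gamma1$)] $\Gamma^{\pm1}$ changes $x$ by at most $2\|\psi\|$. Its value at $(x,y)$ depends on $\phi$ only through the restriction of $\phi$ to $[x-2\|\psi\|,x+2\|\psi\|]$.
\item[($\Gamma2$)] If $\phi$ equals a constant $a$ on this interval, then
$$\Gamma^{\pm1}(x,y)=\big(x\pm(\psi(y+a)-\psi(y)),\,y\big).$$
\item[($\Gamma3$)] $\Gamma$ fixes $(x,y)$ if the distance from $y$ to $\supp\psi$ exceeds $\|\phi\|$.
\end{enumerate}
We will also use that, for any diffeomorphisms $g,\tilde g,w$,
\begin{equation}\label{conj}
g^{-1}=\tilde g^{-1}\text{ on }\supp w\quad\Longrightarrow\quad g^{-1}wg=\tilde g^{-1}w\tilde g .
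\end{equation}

A {\it word} of length $L$ is a composition of $L$ shears whose profiles have a common period. It is {\it balanced} if the means of its horizontal profiles add up to $0$, and so do the means of its vertical profiles. Commutators of words are balanced. A translation conjugates a shear to a shear with a translated profile. Hence a balanced word can be rewritten, with the same length, using profiles of mean zero whose $C^r$ norms are at most twice as large.

\subsection{Three results on hyperbolicity}
We use the following theorems.
\begin{enumerate}
\item[(W)] (Wojtkowski \cite{Wo}.) Consider a log-integrable $SL_2(\R)$ cocycle over an invertible probability preserving map. If it sends each cone of a measurable family of closed cones into the interior of the next one, then its top Lyapunov exponent is positive almost everywhere.
\item[(P)] (Pesin \cite{Pe}.) If an area preserving $C^2$ diffeomorphism of a compact surface has non-zero Lyapunov exponents on a set of positive area, then some power of it is Bernoulli on some invariant set of positive area.
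\item[(K)] (Katok \cite{Ka}.) A $C^2$ diffeomorphism of a compact surface with positive topological entropy has a periodic point.
\end{enumerate}

\section{A smooth walk on the torus}

We begin with the map that supplies the randomness.

\begin{lemma}\label{twist}
There are a $1$-periodic function $\zeta$ and a function $\psi$, with $\|\zeta\|,\|\psi\|\le1$ and
\begin{equation}\label{margin}
\supp\psi+[-\|\zeta\|,\|\zeta\|]\subset(0,1),
\end{equation}
such that $\Gamma(\zeta,\psi)$, acting on $\R/\Z\times[0,1]$, has non-zero Lyapunov exponents on a set of positive area.
\end{lemma}
\begin{proof}
We ignore \eqref{margin} and the bound on $\zeta$, since an affine change of $y$ restores them at the end. Take $0\le\psi\le1$ supported in $[0,6]$, with $\psi=1$ on $[1,5]$ and $\psi(y)=(1+e^{1/y-1/(1-y)})^{-1}$ on $(0,1)$. On $(0,1)$ we have
\begin{equation}\label{psi}
\psi'\ge\min(\psi,1-\psi)>0 .
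\end{equation}
Take $\zeta$ with $\zeta(x+\frac12)=-\zeta(x)$, with $\zeta(x)=16x$ for $|x|\le\frac18$, and with $2\le\zeta\le3$ on $[\frac18,\frac38]$.

Put $v=y+\zeta(x)$, $H=H_\psi$ and $Z=V_\zeta^{-1}HV_\zeta$, so that $\Gamma=H^{-1}Z$. The map $H$ preserves the annulus $A_1=\{0<y<1\}$ and $Z$ preserves $A_2=\{0<v<1\}$. On $A_1\cup A_2$ both $y$ and $v$ lie in $(-3,4)$. So $H$ is the identity, with identity derivative, on $A_2\setminus A_1$, and the same holds for $Z$ on $A_1\setminus A_2$. The set $P=A_1\cap A_2$ consists of two parallelograms $P_\pm$, on which $\zeta'=\pm16$. Their projections to the $x$-circle are at distance $\frac38$. The first return map of $\Gamma$ to $P$ is the first return map $Z^{n_1}$ of $Z$, followed by the first return map $H^{-n_2}$ of $H^{-1}$.

On $P_\pm$ take the cone $\{\pm\,dy\,dv\le0\}$. As $dv=dy\pm16\,dx$, it equals
$$\{dx/dv\ge\pm\tfrac1{16}\}\cup\{dv=0\}=\{dx/dy\le\mp\tfrac1{16}\}\cup\{dy=0\}.$$
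The derivative of $Z^{n_1}$ preserves the line $dv=0$ and increases $dx/dv$ by $n_1\psi'(v)>0$. If the point passes from one parallelogram to the other, then $n_1\min(\psi(v),1-\psi(v))\ge\frac38$, and by \eqref{psi} the increase exceeds $\frac18$. So every line of the cone other than $dv=0$ goes into the interior of the next cone. In the same way $DH^{-n_2}$ sends every line of the cone other than $dy=0$ into the interior. The composition therefore sends the whole cone into the interior.

The induced cocycle is log-integrable by Kac's lemma. By (W) it has a positive exponent almost everywhere on $P$, and hence so does $\Gamma$.
\end{proof}

Fix these $\zeta$ and $\psi$. For $k\ge1$ define
$$\psi_0(y)=\psi(2^ky),\qquad \psi_{l+1}(y)=\psi_l(y-2^{l-k})-\psi_l(y)\quad(0\le l<k).$$
Then $\supp\psi_l\subset(0,2^{l-k})$, $\|\psi_l\|\le1$, and
$$\psi_k(y)=\sum_{0\le j<2^k}\epsilon_j\,\psi(2^ky-j)$$
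with signs $\epsilon_j=\pm1$, half of which are positive. This form of $\psi_k$ will be needed in Lemma \ref{short}.

Let $\chi:\R\to[0,1]$ vanish for $x\le40$ and equal $1$ for $x\ge41$. Put
$$\xi=2^{-k}\chi\zeta,\qquad K=\Gamma(\xi,\psi_k),\qquad G=\Gamma(2^{-k}\zeta,\psi_k).$$
The map $G$ commutes with $R_1$. By ($\Gamma1$) and ($\Gamma2$), $K^{\pm1}$ is the identity for $x\le38$ and equals $G^{\pm1}$ for $x\ge43$. Hence $KR_1K^{-1}$ and $K^{-1}R_1K$ equal $R_1$ outside $37\le x\le45$, and they change $x$ by at most $5$. An orbit of the first map which crosses this strip undergoes $G$, and an orbit of the second undergoes $G^{-1}$.

Let $\xi_0$ and $\xi_1$ be the products of $\xi$ and of $\xi(\cdot+1)$ with one cut-off function, equal to $1$ for $x\le60$ and to $0$ for $x\ge61$. The maps $\Gamma_j=\Gamma(\xi_j,\psi_k)$ are supported in $[37,63]\times[0,1]$, and
\begin{equation}\label{cell}
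KR_1K^{-1}=R_1\Gamma_1\Gamma_0^{-1},\qquad K^{-1}R_1K=R_1\Gamma_1^{-1}\Gamma_0 .
\end{equation}
Indeed, for $x\le50$ this follows from $R_{-1}KR_1=\Gamma(\xi(\cdot+1),\psi_k)$ and ($\Gamma1$). For $x\ge50$ all four maps equal $R_1$, because $\xi_0=\xi_1$ on $[41,\infty)$.

Let $\bar F$ be the diffeomorphism of $\mathbb M=\R/100\Z\times[0,1]$ given on $0\le x\le100$ by $\bar KR_1\bar K^{-1}$, where $\bar K=\Gamma(\chi\zeta,\psi)$. It does not depend on $k$. Its first return map to $0\le x<1$ is $\Gamma(\zeta,\psi)$, with bounded return time. Near the boundary it is $R_1$, so we may regard $\mathbb M$ as a torus. By Lemma \ref{twist} and (P), there are $N_0\ge1$ and $\Lambda\subset\mathbb M$ with
\begin{equation}\label{Lambda}
\lambda:=\mu(\Lambda)>0,\qquad \bar F^{N_0}\Lambda=\Lambda,\qquad \bar F^{N_0}|_\Lambda\text{ is Bernoulli}.
\end{equation}

We now define the walk. Let $m$ be a multiple of $4$ and put $K_i=R_{100i}KR_{-100i}$. On the cell $100i\le x\le100(i+1)$ let
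$$F=\begin{cases}K_iR_1K_i^{-1},&0\le i<m,\\ K_i^{-1}R_1K_i,&m\le i<2m,\end{cases}$$
and let $F=R_1$ elsewhere. Next put
$$\beta=\frac1{2000m}$$
and rescale the plane by $(x,y)\mapsto(\beta x,y/20)$. The rescaled map differs from $R_\beta$ only inside $[0,\frac1{10}]\times[0,\frac1{20}]$. We denote its equivariant extension from the unit square by $F=F_{k,m}$, and the rescaled coordinates by $(u,y)$.

Let $\mathcal Y_k$ be the family of the intervals $Y=\frac{1}{20\cdot 2^k}[j,j+1]$ with $\epsilon_j=1$. Their total length is $\frac1{40}$. For such a $Y$ define $\pi_Y:\R\times Y\to\mathbb M$ by
$$\pi_Y(u,y)=(u/\beta\bmod100,\ 20\cdot2^ky-j).$$
A {\it central cell} is a rectangle $[100i\beta,100(i+1)\beta)\times Y$ with $\frac m4\le i<\frac{3m}4$, or a horizontal integer translate of one. The central cells fill the proportion $\frac1{40}$ of $\R\times Y$.

\begin{proposition}\label{walk}
The map $F=F_{k,m}$ has the following properties.
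\begin{enumerate}
\item $F=\Psi R_\beta\Psi^{-1}$, where $\Psi$ is equivariant, preserves area and moves points by at most $\frac12$.
\item $\log\|DF^n\|\le C_k\big(\log m+\min(|n|,m)\big)$ for all $n\in\Z$.
\item If $z\in\R\times Y$ lies in a central cell and $0\le n\le m$, then $F^nz\in\R\times Y$ and $\pi_YF^nz=\bar F^n\pi_Yz$.
\end{enumerate}
\end{proposition}
\begin{proof}
We work in the coordinates before rescaling. Suppose that a map equals $R_1$ for $x\ge100i-10$ and changes $x$ by at most $5$. Conjugating it by $K_i^{\pm1}$ leaves it unchanged for $x\le100i$, and turns it into $K_i^{\pm1}R_1K_i^{\mp1}$ for $x\ge100i$. By induction $F=\Psi R_1\Psi^{-1}$ with
$$\Psi=K_{2m-1}^{-1}\cdots K_m^{-1}K_{m-1}\cdots K_0 .$$
Each factor changes $x$ by at most $2$. So a point with $x\ge204m$ stays in $x\ge200m$, where every $K_i$ equals $G$, and there $\Psi=G^{-m}G^m=\id$. Thus $\Psi$ is supported in $[0,204m]\times[0,1]$. Rescaling and extending equivariantly gives (1).

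Before rescaling, $\|DF^{\pm1}\|\le e^{C_k}$ and $\|D\Psi^{\pm1}\|\le e^{C_km}$. Rescaling costs a factor of at most $100m$. This gives (2), after enlarging $C_k$.

By \eqref{margin}, $K$ preserves each band $j\le2^ky\le j+1$. If $\epsilon_j=1$, it acts there as a vertically rescaled copy of $\bar K$. In $m$ steps $x$ changes by at most $5m$, so an orbit starting in a central cell stays in the first $m$ cells. This gives (3).
\end{proof}

\section{Bringing the walk close to the identity}

\subsection{The walk is a short word}
The profiles in $F_{k,m}$ oscillate $m$ times. We show that $m^{1/k}$ oscillations are enough.

\begin{lemma}\label{short}
For each $k$ there is $L=L(k)$ with the following property. Let $b$ be a positive multiple of $20$ and $m=b^k$. Then $R_\beta^{-1}F_{k,m}$ is a balanced word of length $L$ with $1$-periodic profiles. For every $r$, the $C^r$ norms of these profiles are at most $C(k,r)\,b^r$.
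\end{lemma}
\begin{proof}
We magnify the unit square by $20$ and call the coordinates $(x,y)$. A cell now has width $1/m$. All profiles are extended with period $20$. Call a map {\it short} if it is a word whose length is bounded in terms of $k$ and whose profiles have $C^r$ norm $O(b^r)$.

Let $E_l$ be the set of integers in $[0,b^l)$ all of whose digits in base $b$ are multiples of $20$. In particular $E_0=\{0\}$. For $i\in E_l$, and for a function $\phi$ supported in $[-3,3]$, put
$$C_{l,i}=\{|b^lx-i|\le3,\ |y|\le3\},\qquad \phi^{[l]}(x)=\sum_{i\in E_l}\phi(b^lx-i).$$
The rectangles $C_{l,i}$ of a given level $l$ are disjoint. The function $\phi^{[1]}$ is supported in $[-1,1]$, and $\phi^{[l+1]}=(\phi^{[1]})^{[l]}$.

\smallskip
{\bf Claim 1.} There is a short map $B$ such that on each $C_{l,i}$
$$B^l(x,y)=(b^lx-i,\ b^{-l}y+\text{const}).$$

Let $\varsigma$ be an odd $20$-periodic function with $\varsigma(t)=t$ for $|t|\le6$, and let
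$$B=(H_\varsigma V_{-\varsigma}H_\varsigma)\,(H_{-\varsigma/b}V_{\varsigma(b\,\cdot)}H_{-\varsigma/b}).$$
On $C_{1,e}$ use the coordinates $(t,y)$ with $t=bx-e$. The right-hand bracket acts by
$$(t,y)\mapsto(t-y,y)\mapsto(t-y,t)\mapsto(-y,t).$$
The left-hand bracket acts on $[-3,3]^2$ by $(x,y)\mapsto(y,-x)$. So $B(x,y)=(bx-e,(y-e)/b)$ on $C_{1,e}$. If $i=eb^l+i'$ with $e\in E_1$ and $i'\in E_l$, then $C_{l+1,i}\subset C_{1,e}$ and $B(C_{l+1,i})\subset C_{l,i'}$. Claim 1 follows by induction.

\smallskip
Put $p_l=\psi_l/(100m)$.

\smallskip
{\bf Claim 2.} Let $0\le l\le k$, and let $\phi$ be a function independent of $b$, supported in $[-3,3]$, with $\|\phi\|\le1$. Then $\Gamma(\phi^{[l]},p_l)$ is a short balanced word.

This is clear for $l=0$. Assume it for some $l<k$. Choose $\eta$ supported in $[-\frac52,\frac52]$, with $\|\eta\|\le1$ and $\eta=-2^{l-k}$ on $[-2,2]$. The map $w=\Gamma(\eta^{[l]},p_l)$ is short by assumption. Let $V=V_{\phi^{[l+1]}}$. It is supported in the strips $|b^lx-i|\le1$, $i\in E_l$, and on these strips $w^{-1}=H_{p_{l+1}}^{-1}$ by ($\Gamma2$). So \eqref{conj} gives
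$$w^{-1}V^{-1}wV=H_{p_{l+1}}^{-1}V^{-1}H_{p_{l+1}}V=\Gamma(\phi^{[l+1]},p_{l+1}).$$
The map $\widetilde V=B^{-l}V_{b^{-l}\phi^{[1]}}B^l$ is short. By ($\Gamma2$) and ($\Gamma3$), the support of $w$ lies, modulo $20\Z^2$, in the parts $|y|\le2$ of the rectangles $C_{l,i}$. The map $V^{-1}$ does not move these parts out of their rectangles. So Claim 1 shows that $\widetilde V^{-1}=V^{-1}$ on $\supp w$. By \eqref{conj} again,
$$\Gamma(\phi^{[l+1]},p_{l+1})=w^{-1}\widetilde V^{-1}w\widetilde V,$$
which is short and balanced. This proves Claim 2.

\smallskip
Apply Claim 2 with $l=k$ to $\phi_j(t)=\xi_j(100t)$, $j=0,1$. By ($\Gamma1$), $\Gamma(\phi_j^{[k]},p_k)$ is the product of the disjointly supported copies of $\Gamma_j$ in the cells with index in $E_k$. Each of the sets $\{0,\dots,m-1\}$ and $\{m,\dots,2m-1\}$ is a disjoint union of $20^k$ translates of $E_k$. By \eqref{cell}, $R_\beta^{-1}F$ is therefore a product of $4\cdot20^k$ conjugates by translations of the maps $\Gamma(\phi_j^{[k]},p_k)^{\pm1}$. Scaling back to period $1$ finishes the proof.
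\end{proof}

\subsection{A word is a return map}
The next diffeomorphism drifts slowly around the torus in the horizontal direction. During one turn it executes the letters of a given word one after another. Put $J=[-\frac38,-\frac18]$.

\begin{proposition}\label{slow}
For $L,r\ge1$ there is $C=C(L,r)$ such that the following holds for every integer $s\ge C$ and every integer $q\ge q_0(L,r,s)$. Let $0<\beta<1$ and suppose that
$$F=R_\beta w=\Psi R_\beta\Psi^{-1}.$$
Here $w$ is a balanced word of length $L$ whose profiles are $1$-periodic with $C^r$ norm at most $q^{1/3}$, and $\Psi$ is equivariant, preserves area and moves points by at most $\frac12$. Put
$$\alpha=\frac1{q-\beta},\qquad \Theta(x,y)=\Big(\frac x\alpha-sy,\ y\Big).$$
Then there is an equivariant area preserving diffeomorphism $\Phi$ such that $f=\Phi R_\alpha\Phi^{-1}$ satisfies:
\begin{enumerate}
\item $\|f-\id\|_r\le C/s$;
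\item $f^{jq}=R_j\Theta^{-1}F^j\Theta$ on $J\times\R$, for integers $0\le j\le1/\beta$;
\item $\|Df^n\|\le30n$ for $1\le n\le q^{1/4}$;
\item $\|Df^n\|\le q^C\max_{0\le j\le n\alpha+1}\|DF^j\|$ for all $n\ge1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $w=w_L\cdots w_1$ with profiles of mean zero. For an equivariant map $g$ put $g'=\Theta^{-1}g\Theta$. Since $\Theta$ conjugates $R_\alpha$ to $R_1$ and $R_{(0,1)}$ to $R_{(-s,1)}$, the map $g'$ commutes with $R_\alpha$ and $R_{(0,1)}$. All maps in this proof preserve area and commute with $R_{(0,1)}$.

\smallskip
{\it Step 1. The letters.} Fix disjoint closed intervals $I_1<\dots<I_L$ in $(\frac18,\frac38)$. Fix a function $\omega$ supported in $(\frac18,\frac38)$ such that near $I_i$ we have $\omega(x)=0$ if $w_i$ is horizontal, and $\omega(x)=x$ if $w_i$ is vertical. Put $U=V_{-\omega/(\alpha s)}$ and
$$f_0=UR_\alpha U^{-1}:\ (x,y)\mapsto\Big(x+\alpha,\ y-\frac{\omega(x+\alpha)-\omega(x)}{\alpha s}\Big).$$
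Then $\|f_0-\id\|_r\le\alpha+\|\omega\|_{r+1}/s$, and $f_0$ is a translation near each $I_i\times\R$.

Let $U_i$ be the linear map which agrees with $U$ near $I_i\times\R$. If $w_i=H_\phi$, put $\theta_i=\phi$. If $w_i=V_\phi$, put $\theta_i(y)=s\phi(-sy)$. In both cases
\begin{equation}\label{letter}
w_i'=U_i^{-1}H_{\alpha\theta_i}U_i .
\end{equation}
For a horizontal letter this is immediate, as $U_i=\id$. For a vertical letter put $u=x/\alpha-sy$. Then $U_i(x,y)=(x,-u/s)$, and both sides of \eqref{letter} keep $u$ fixed and add $\alpha s\phi(u)$ to $x$.

Let $\chi_i$ be $0$ to the left of the middle third of $I_i$ and $1$ to the right of it. As $\theta_i$ has mean zero, it has a periodic primitive $P_i$ with $P_i(0)=0$. Let $\kappa_i$ be the time-one map of the divergence free field
$$\alpha\big(\chi_i(x)\theta_i(y),\ -\chi_i'(x)P_i(y)\big).$$
For fixed $L,r,s$ we have $\|\kappa_i^{\pm1}-\id\|_r=O(q^{-2/3})$. So, for large $q$, the map $M_i=U_i^{-1}\kappa_iU_i$ is the identity to the left of the middle half of $I_i$ and equals $w_i'$ to the right of it. It changes $x$ by $O(q^{-2/3})$.

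Put $M=M_L\cdots M_1$. Each $w_i'$ commutes with $R_\alpha$. So, by the induction used for Proposition \ref{walk}(1), $MR_\alpha M^{-1}$ equals $M_iR_\alpha M_i^{-1}$ on $I_i\times\R$ and equals $R_\alpha$ off these strips. Consequently
\begin{equation}\label{formula}
UMR_\alpha(UM)^{-1}=\begin{cases}\kappa_if_0\kappa_i^{-1}&\text{on }I_i\times\R,\\ f_0&\text{elsewhere.}\end{cases}
\end{equation}

\smallskip
{\it Step 2. Closing up.} Put $\Phi_0=UM\Psi'$. It changes $x$ by $O(q^{-2/3})$. It equals $\Psi'$ for $x\le\frac1{16}$ and $w'\Psi'$ for $x\ge\frac7{16}$. We have $w\Psi=R_{-\beta}\Psi R_\beta$, and $\Psi$ commutes with $R_q$. Hence
$$w\Psi R_{1/\alpha}=R_{-\beta}\Psi R_q=R_{1/\alpha}\Psi,$$
that is, $w'\Psi'R_1=R_1\Psi'$. So $\Phi_0R_1=R_1\Phi_0$ on $-\frac9{16}\le x\le\frac1{16}$.

There is therefore a unique map $\Phi$ which commutes with $\Z^2$ and agrees with $\Phi_0$ on $-\frac9{16}\le x\le\frac{17}{16}$. It induces a local diffeomorphism of $\T^2$ homotopic to the identity, so it is a diffeomorphism. Since $\Psi'$ commutes with $R_\alpha$, the map $f=\Phi R_\alpha\Phi^{-1}$ is given by \eqref{formula} on $0\le x\le1$. There $\|f-f_0\|_r=O(q^{-2/3})$, which proves (1).

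\smallskip
{\it Step 3. Iterates.} As $q\alpha=1+\beta\alpha$, we have $f^{jq}=R_j\Phi R_{j\beta\alpha}\Phi^{-1}$. On a fixed neighborhood of $J\times\R$ we have $\Phi=\Psi'$. For $j\beta\le1$ this gives, on $J\times\R$,
$$f^{jq}=R_j\Theta^{-1}\Psi R_{j\beta}\Psi^{-1}\Theta=R_j\Theta^{-1}F^j\Theta,$$
which is (2).

The matrix $Df_0$ is lower triangular, with diagonal entries $1$ and remaining entry at most $1$ in absolute value. For $n\le q^{1/4}$, the entries of $Df-Df_0$ are at most $q^{-1/2}\le n^{-2}$. In the norm $\max(|dx|,|dy|/n)$ the matrix $Df$ then has norm at most $1+3/n$. So $Df^n$ has Euclidean norm at most $\sqrt2e^3n$, which gives (3).

For (4), take $z_0$ in the strip $0\le x<1$. Choose the integer $j\in[0,n\alpha+1]$ such that $R_{n\alpha-j}z_0$ lies in the same strip. Near $\Phi(z_0)$,
$$f^n=R_j\Phi_0R_{n\alpha-j}\Phi_0^{-1}=R_j\,(UM)\,\Theta^{-1}R_{n-jq}F^j\,\Theta\,(UM)^{-1}.$$
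The derivatives of $U$, $M$, $\Theta$ and their inverses are bounded by a power of $q$ depending only on $L$. This proves (4).
\end{proof}

\section{Topological entropy dimension}

Let $\cO$ be the set of the maps $hR_vh^{-1}$, where $v\in\T^2$ and $h$ is an area preserving $C^\infty$ diffeomorphism of $\T^2$. Put $\cO_1=\cO$, and for $0<\tau<1$ put
$$\cO_\tau=\{g\in\cO:\ \log\|Dg^n\|<n^\tau\text{ for all }n\ge1\}.$$
Let $\cX_\tau$ be the closure of $\cO_\tau$ in $\mathrm{Diff}^\infty(\T^2)$. It is a Baire space, it contains all translations, and its elements preserve $\mu$.

For fixed $h$, the derivatives of all the maps $hR_vh^{-1}$ are bounded by $\|Dh\|\,\|Dh^{-1}\|$. So only finitely many of the inequalities defining $\cO_\tau$ matter, and the set of $v$ with $hR_vh^{-1}\in\cO_\tau$ is open. It follows that the elements of $\cO_\tau$ with rational $v$ are dense in $\cX_\tau$. So are those for which $R_v$ is minimal.

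\begin{proposition}\label{upper}
Every $g\in\cX_\tau$ has $\overline D(\T^2,g)\le\tau$. A generic $g\in\cX_\tau$ is uniquely ergodic and minimal, and has zero topological entropy.
\end{proposition}
\begin{proof}
For an open cover $\mathcal U$, using a Lebesgue number gives
\begin{equation}\label{lip}
N\Big(\bigvee_{i=0}^ng^{-i}\mathcal U\Big)\le C_{\mathcal U}\max_{0\le i\le n}\|Dg^i\|^2 .
\end{equation}
If $\tau<1$, the right side is at most $C_{\mathcal U}\exp(2n^\tau)$. An entropy generating sequence of $\mathcal U$ thus has $n=O(s_n^\tau)$, and its dimension is at most $\tau$. For $\tau=1$ the bound is trivial.

For a continuous $\varphi$ and $\epsilon>0$, the set of $g$ such that $\|\frac1n\sum_{i<n}\varphi\circ g^i-\int\varphi\,d\mu\|<\epsilon$ for some $n$ is open. It contains the conjugates of minimal translations, so it is dense. Hence a generic $g$ is uniquely ergodic. It is minimal because $\mu$ has full support, and it has entropy zero by (K).
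\end{proof}

We now perturb inside $\cO_\tau$. Fix $0<\rho<\tau$ and $r\ge1$. Put $\gamma=\frac1\rho-1$ and fix an integer $k>4r/\gamma$. For $b\in20\N$ let
\begin{equation}\label{param}
m=b^k,\qquad q=\lceil m^\gamma\rceil .
\end{equation}
For large $b$ we have $C(k,r)b^r\le q^{1/3}$. By Proposition \ref{walk} and Lemma \ref{short}, Proposition \ref{slow} then applies to $F_{k,m}$. Let $f=f_{s,b}=\Phi R_\alpha\Phi^{-1}$ be the resulting map.

Let $g=hR_vh^{-1}\in\cO_\tau$ with $v\in Q^{-1}\Z^2$, $Q\in\N$. Define
\begin{equation}\label{pert}
\hat f(z)=Q^{-1}f(Qz),\qquad g_{s,b}=hR_v\hat fh^{-1}.
\end{equation}

\begin{lemma}\label{stay}
Let $\mathcal N$ be a $C^r$-neighborhood of $g$. For every sufficiently large $s$, we have $g_{s,b}\in\mathcal N\cap\cO_\tau$ for all sufficiently large $b$.
\end{lemma}
\begin{proof}
The map $\hat\Phi(z)=Q^{-1}\Phi(Qz)$ commutes with $R_v$. So $h\hat\Phi$ conjugates a translation to $g_{s,b}$, and $g_{s,b}\in\cO$. By Proposition \ref{slow}(1), $g_{s,b}$ is as $C^r$-close to $g$ as we wish when $s$ is large. It remains to check the inequalities defining $\cO_\tau$ when $\tau<1$.

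Put $C_h=\log(\|Dh\|\,\|Dh^{-1}\|)$. Then $\log\|Dg_{s,b}^n\|\le C_h+\log\|Df^n\|$. Choose $n_1$ such that $C_h+\log(30n)<n^\tau$ for $n\ge n_1$. For $n<n_1$ the inequalities hold when $s$ is large, since they hold strictly for $g$. For $n_1\le n\le q^{1/4}$ they follow from Proposition \ref{slow}(3).

Let $n>q^{1/4}$. By \eqref{param},
$$\min(n/q,m)\le(n/q)^\rho m^{1-\rho}\le n^\rho\quad\text{and}\quad\log m+\log q=O(\log n).$$
Propositions \ref{slow}(4) and \ref{walk}(2) now give $\log\|Dg_{s,b}^n\|\le C'n^\rho$, with $C'$ independent of $b$ and $n$. This is less than $n^\tau$ once $q$ is large.
\end{proof}

\section{Metric entropy dimension}

Call a partition of $\T^2$ {\it dyadic} if its atoms are finite unions of dyadic squares. Let $c=10^{-5}\lambda$, with $\lambda$ as in \eqref{Lambda}. It is essential that $c$ is an absolute constant.

\begin{proposition}\label{lower}
Let $0<\sigma<\tau\le1$ and $n_0\in\N$, and let $\cP$ be a dyadic partition with $H_\mu(\cP)>0$. Consider the maps $g\in\cX_\tau$ for which there is a finite set $S\subset\N$ with
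$$|S|\ge n_0,\qquad|S|\ge(\max S)^\sigma,\qquad H_\mu(\cP_g^S)>c\,|S|\,H_\mu(\cP).$$
These maps form an open and dense subset of $\cX_\tau$.
\end{proposition}
\begin{proof}
For fixed $S$ the entropy $H_\mu(\cP_g^S)$ is continuous in $g$, so the set is open. A non-empty open subset of $\cX_\tau$ contains some $g=hR_vh^{-1}\in\cO_\tau$ with $v\in Q^{-1}\Z^2$. For some $r$, it also contains the intersection of $\cX_\tau$ with a $C^r$-neighborhood $\mathcal N$ of $g$. Fix $\rho\in(\sigma,\tau)$, and fix $\gamma$ and $k$ as in section 5. We show that a suitable $g_{s,b}$ has the required property.

\smallskip
{\it Step 1. Choice of $h$.} Let $\T_Q=\R^2/Q\Z^2$. Let $\cQ$ be the pull-back of $\cP$ to $\T_Q$ by $z\mapsto h(z/Q)$. Let $\mathcal J$ be the image of $J+\Z$ in $\R/Q\Z$. Let $\mathcal Y$ be the family of integer translates in $\R/Q\Z$ of the intervals of $\mathcal Y_k$.

Let $\nu$ be the distribution of $y$ under normalized area on $\Lambda$. It has a bounded density on $[0,1]$. For $x\in\mathcal J$ and $Y\in\mathcal Y$, let $\nu_{x,Y}$ be the affine copy of $\nu$ on the segment $\{x\}\times Y$. For a partition $\cQ'$ of $\T_Q$, let $\mathcal H(\cQ')$ be the mean of $H_{\nu_{x,Y}}(\cQ')$ over $x\in\mathcal J$ and $Y\in\mathcal Y$.

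Let $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Replacing $h$ by $hA^l$ and $v$ by $A^{-l}v$ changes neither $g$ nor $Q$. For each non-zero $p\in\Z^2$ we have $|\langle p,A^l(0,1)\rangle|\to\infty$ as $l\to\infty$. By the Riemann--Lebesgue lemma, the image of each $\nu_{x,Y}$ under $z\mapsto A^lz/Q$ converges weakly to $\mu$. The atoms of $h^{-1}\cP$ have boundaries of area zero. So, by bounded convergence, we may assume after this replacement that $\mathcal H(\cQ)>\frac12H_\mu(\cP)$.

\smallskip
{\it Step 2. Choice of the sampling period.} The mean of the measures $\nu_{x,Y}$ has a bounded density. Hence $\mathcal H$ is continuous under approximation in measure, among partitions with a given number of atoms. So there is a partition $\cQ'$, whose atoms are unions of squares of one dyadic grid of side at most $\frac18$, such that
\begin{equation}\label{grid}
\mathcal H(\cQ')>\tfrac12H_\mu(\cP),\qquad H_\mu(\cQ'\,|\,\cQ)<c\,H_\mu(\cP).
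\end{equation}
Let $I\subset\mathcal J$ be an interval of this grid and let $Y\in\mathcal Y$. On $I\times Y$, the atom of $\cQ'$ containing a point depends only on $y$. Rescaling $Y$ to $[0,1]$ turns this into a partition $\mathcal R_{I,Y}$ of $\Lambda$ according to the value of $y$. Its entropy $H(\mathcal R_{I,Y})$, for normalized area on $\Lambda$, equals $H_{\nu_{x,Y}}(\cQ')$ for $x\in I$.

By \eqref{Lambda}, $\bar F^{N_0}|_\Lambda$ has trivial tail. So, for any finite partition $\mathcal R$ of $\Lambda$, the entropy $h(\bar F^N,\mathcal R)$ tends to $H(\mathcal R)$ as $N\to\infty$ through multiples of $N_0$. There are finitely many pairs $(I,Y)$. We can therefore fix a multiple $N$ of $N_0Q$ such that, for all of them and all $n\ge1$,
\begin{equation}\label{Kprop}
H\Big(\bigvee_{i=1}^n\bar F^{-iN}\mathcal R_{I,Y}\Big)\ge\frac n2H(\mathcal R_{I,Y}).
\end{equation}

\smallskip
{\it Step 3. The estimate.} Fix $s$ as in Lemma \ref{stay}, and let $b\to\infty$. Put
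$$S=\{iNq:\ 1\le i\le m/N\}.$$
Then $|S|=\lfloor m/N\rfloor$ and $\max S\le mq\le2m^{1/\rho}$. So $|S|\ge n_0$ and $|S|\ge(\max S)^\sigma$ for large $b$. The elements of $S$ are multiples of $Q$. By \eqref{pert},
$$H_\mu(\cP_{g_{s,b}}^S)=H_\mu(\cQ_f^S),$$
where $f$ acts on $\T_Q$.

Consider one rectangle $I\times Y$. Since $f$ is equivariant, we may assume that $I\subset J$ and $Y\in\mathcal Y_k$. The preimages under $\Theta$ of the central cells in $\R\times Y$ are parallelograms of horizontal extent at most $\alpha(1+s)$. Keep those which lie in $I\times Y$ at distance more than $\alpha(1+s)$ from its vertical sides. As $b\to\infty$ we have $\alpha\to0$, and they fill a proportion of $I\times Y$ tending to $\frac1{40}$.

In each of these parallelograms let $W$ be the set of points sent into $\Lambda$ by $\pi_Y\Theta$. The map $\pi_Y\Theta$ carries normalized area on $W$ to normalized area on $\Lambda$. For large $b$, the sets $W$ are disjoint and fill at least the proportion $\lambda/50$ of $I\times Y$.

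Let $z\in W$ and $j=iN\le m$. Since $Q$ divides $j$, Proposition \ref{slow}(2) gives $f^{jq}z=\Theta^{-1}F^j\Theta z$ in $\T_Q$. By Proposition \ref{walk}(1), $F^j$ moves points by at most $1$. So the $x$-coordinates of $z$ and $f^{jq}z$ differ by at most $\alpha(1+s)$. By Proposition \ref{walk}(3), the point $f^{jq}z$ then lies in $I\times Y$, and its atom of $\cQ'$ corresponds to the atom of $\mathcal R_{I,Y}$ containing $\bar F^j\pi_Y\Theta z$. By \eqref{Kprop}, the entropy of $(\cQ')_f^S$ with respect to normalized area on $W$ is at least $\frac12|S|H(\mathcal R_{I,Y})$.

The rectangles $I\times Y$ have equal areas and fill the proportion $\frac14\cdot\frac1{40}$ of $\T_Q$. Conditioning on the partition formed by all the sets $W$ and their complement, we obtain
$$H_\mu\big((\cQ')_f^S\big)\ge\frac1{160}\cdot\frac\lambda{50}\cdot\frac{|S|}2\,\mathcal H(\cQ')>\frac{\lambda}{32000}|S|H_\mu(\cP)>2c\,|S|H_\mu(\cP).$$
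By \eqref{change} and \eqref{grid}, $H_\mu(\cQ_f^S)>c\,|S|H_\mu(\cP)$. Finally $g_{s,b}\in\mathcal N\cap\cO_\tau$ by Lemma \ref{stay}.
\end{proof}

\begin{theorem}\label{main}
Let $0<\tau\le1$. A generic $g\in\cX_\tau$ is a minimal, uniquely ergodic, area preserving $C^\infty$ diffeomorphism of $\T^2$ with zero topological entropy, and it satisfies
$$\overline D_\mu(g,\cP)=\overline D(\T^2,g)=\tau$$
for every finite measurable partition $\cP$ with $H_\mu(\cP)>0$. Moreover $g$ is weakly mixing and
$$\limsup_{n\to\infty}\frac{\log^+\log\|Dg^n\|}{\log n}=\tau .$$
Such maps exist in every $C^\infty$-neighborhood of every translation.
\end{theorem}
\begin{proof}
Intersect the residual set of Proposition \ref{upper} with the sets of Proposition \ref{lower}, over all rational $\sigma\in(0,\tau)$, all $n_0$ and all non-trivial dyadic partitions. This gives a residual subset of $\cX_\tau$. Translations belong to $\cX_\tau$, so they lie in its closure. Let $g$ be in this subset.

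Given $\cP$ with $H_\mu(\cP)>0$, choose a dyadic $\cP'$ with $H_\mu(\cP'\,|\,\cP)<\frac c2H_\mu(\cP')$. By \eqref{change}, the sets $S$ that Proposition \ref{lower} provides for $\cP'$ satisfy $H_\mu(\cP_g^S)\ge\frac c2|S|H_\mu(\cP')$. Lemma \ref{criterion} gives $\overline D_\mu(g,\cP)\ge\sigma$ for all $\sigma<\tau$. With \eqref{metric-top} and Proposition \ref{upper},
$$\tau\le\overline D_\mu(g,\cP)\le\overline D(\T^2,g)\le\tau .$$

A partition measurable with respect to a rotation factor has zero entropy along every sequence (\cite{Ku}), and hence has dimension $0$. So $g$ has no non-trivial rotation factor, and it is weakly mixing.

The upper limit in the statement is at most $\tau$ by the definition of $\cX_\tau$. If it were smaller, \eqref{lip} would give $\overline D(\T^2,g)<\tau$.
\end{proof}

\begin{remark}
\begin{enumerate}
\item The value $\tau=0$ is attained by minimal translations. So every number in $[0,1]$ is the entropy dimension of a minimal, uniquely ergodic, smooth diffeomorphism of $\T^2$.

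\item The same growth is seen by the slow entropy of \cite{KT}. Suppose that the $\cP$-names of length $2n$ are covered, up to measure $\epsilon$, by $M$ Hamming balls of radius $\epsilon$. Let $S\subset[1,n]$. Averaging over the translates of $S$ and using Fano's inequality gives $H_\mu(\cP_g^S)\le\log(M+1)+\epsilon'|S|$, where $\epsilon'\to0$ with $\epsilon$. So for the maps of Theorem \ref{main} and a small fixed $\epsilon$, we have $M\ge\exp(n^{\tau-o(1)})$ along a subsequence. Taking $\tau=1$ shows that, in an effective horseshoe theorem like that of \cite{FZ}, the time after which growth $e^{hn}$ forces a periodic orbit cannot be polynomial in $1/h$.

\item The theorem gives large complexity along a sequence of times, and says nothing about the lower entropy dimension. Proposition \ref{slow} uses a drift around the torus, which area preserving maps of the disc or the sphere cannot have. We do not know whether the theorem holds on those surfaces, or for real-analytic maps.
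\end{enumerate}
\end{remark}

\end{document}
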